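\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\oP}{\mathbb P}
\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\QQ}{{\mathcal Q}}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title[Real varieties with small Pythagoras number]{An inner projection criterion for real varieties with small Pythagoras number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pythagoras number $\py(X)$ of a real projective variety $X$ is the number of squares needed to write every sum of squares of linear forms on $X$. We characterize the irreducible varieties with dense real points for which this number is small. A family of such varieties has bounded Pythagoras number if and only if its members lie on varieties of minimal degree of bounded dimension. Moreover, $\py(X)\le \dim X+2$ if and only if $X$ is a del Pezzo variety or lies on a variety of minimal degree of dimension at most $\dim X+1$; this completes a classification previously known for arithmetically Cohen--Macaulay varieties and in large degree. We also classify the varieties with $\py(X)\le\dim X+3$ when $\deg X\ge\codim X+21$. All three results rest on one criterion, which lifts the equations of generic inner projections of $X$ to a variety of small degree containing $X$.
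\end{abstract}

\maketitle

\section{Introduction}

Sums of squares are the basic certificates of nonnegativity in real algebraic geometry and in polynomial optimization. The number of squares in a certificate is the rank of a positive semidefinite Gram matrix, and it determines how far the associated semidefinite program can be compressed. Bounds for this number go back to Hilbert's theorem on ternary quartics; see e.g.\ \cite{CLR,CPSV,Sch}.

A common framework for such questions is provided by quadratic forms on a real variety $X\subseteq\oP^N$. The {\em Pythagoras number} $\py(X)$ is the least $r$ such that every sum of squares of real linear forms is, modulo the ideal of $X$, a sum of $r$ such squares. Assume that $X$ is irreducible and nondegenerate with Zariski dense real points, and let $n,e,d$ be its dimension, codimension and degree. Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV} showed that $n+1$ squares suffice when $X$ has minimal degree, i.e., $d=e+1$. Blekherman, Sinn, Smith and Velasco \cite{BSSV} then introduced the {\em quadratic persistence} $\qp(X)$, the number of general points of $X$ from which one has to project until no quadric contains the image. They proved
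\begin{equation}\label{known}
N+1-\qp(X)\ \le\ \py(X)\ \le\ \dim Z+1
\end{equation}
for every real variety $Z\supseteq X$ of minimal degree, and that $\py(X)=n+1$ holds only in minimal degree.

Much less is known about the varieties whose Pythagoras number is small but not minimal. Those with $\py(X)=n+2$ were classified in \cite{BSSV} under the assumption that $X$ is arithmetically Cohen--Macaulay. Han, Jung and Park \cite{HJP} removed this assumption when $e=3$, $d\ge6$ and when $e\ge4$, $d\ge 2e+3$, leaving the lower degrees open. For larger values we are not aware of any structure theorem, or of any result bounding the distance between the two sides of (\ref{known}).

In this paper we complete the classification for $\py(X)=n+2$, with no assumption on depth or degree, and we obtain the classification for $\py(X)=n+3$ when $d\ge e+21$ (Theorem \ref{theoexact}). We also show that varieties of minimal degree are the only source of bounded Pythagoras numbers (Theorem \ref{theobounded}). Namely, with $j:=e-\qp(X)$, the variety $X$ lies on a real variety of minimal degree of dimension less than $(n+4)2^{3^j}$, so that
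$$n+1+j\ \le\ \py(X)\ \le\ (n+4)\,2^{3^j}.$$
The upper bound involves neither $d$ nor $N$.

\subsection*{Sketch of the method}
Project $X$ from a set $D$ of $s$ generic points of $X$, and suppose that the image lies on a unique hypersurface of least degree $m$. Let $H_D\subseteq\oP^N$ be the cone over this hypersurface. Given $s+1$ generic points, the $s+1$ cones obtained by omitting one point at a time meet transversally along $X$, and so they define a variety $Y\supseteq X$ of codimension $s+1$. B\'ezout's theorem only gives $\deg Y\le m^{s+1}$. We formulate a condition on {\em three} of the cones which ensures that $Y$ does not depend on the chosen points. These are then smooth points of $Y$, each projection lowers the degree by exactly one, and $\deg Y=m+s$. The condition can be tested on a projection of small codimension. If it fails, then the next projection of $X$ lies on a hypersurface of degree at most $m^3$, and we iterate with $s+1$.

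\subsection*{Contents of the paper}
Section \ref{secprelim} collects the facts we need about varieties of small degree and inner projections. Section \ref{secprinciples} contains the lifting criterion, Theorem \ref{theolift}. In Section \ref{seclinks} we use it to characterize bounded Pythagoras numbers, and we derive a consequence for linear syzygies. Section \ref{secexact} gives the exact classifications, and Section \ref{secexamples} discusses a few examples.

\section{Preliminaries}\label{secprelim}

\subsection{Varieties of small degree}
A {\em variety} is a reduced irreducible closed subvariety of a complex projective space. It is {\em real} if it is stable under conjugation, and {\em totally real} if its real points are Zariski dense. A real variety is totally real if and only if it has a smooth real point. We write $I(Y)_2$ for the space of quadrics vanishing on $Y$, and we identify a quadric $Q$ with its symmetric bilinear form $Q(\cdot,\cdot)$. Throughout, $X\subseteq\oP^N$ is a nondegenerate variety of dimension $n\ge1$, codimension $e\ge1$ and degree $d$.

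A nondegenerate variety $Y$ satisfies $\deg Y\ge\codim Y+1$. It has {\em minimal degree} if equality holds; this includes $Y=\oP^N$. It is a {\em del Pezzo variety} if $\deg Y=\codim Y+2$ and $Y$ is arithmetically Cohen--Macaulay. A matrix of linear forms is {\em $1$-generic} if no zero entry can be produced by invertible scalar row and column operations. We use the following known results.

\begin{theorem}\label{theogeom}
Let $Y$ be a nondegenerate variety of codimension $c$.
\begin{itemize}
\item[(i)] {\rm(cf.\ \cite{Ei,EH})} If $Y$ has minimal degree, then $\Sing Y$ is a linear space and, for $c\ge4$, $Y$ is defined by the $2\times2$ minors of a $1$-generic $2\times(c+1)$ matrix. Conversely, the minors of a $1$-generic $2\times u$ matrix, $u\ge2$, define a variety of minimal degree of codimension $u-1$.
\item[(ii)] {\rm(cf.\ \cite{HK,Zak})} We have $\dim I(Y)_2\le\binom{c+1}2$, with equality if and only if $Y$ has minimal degree. For $c\ge2$, $\dim I(Y)_2=\binom{c+1}2-1$ if and only if $Y$ is a del Pezzo variety.
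\item[(iii)] {\rm\cite{BS}} If $\deg Y=c+2$, then $Y$ is a del Pezzo variety or the projection of a variety of minimal degree from a point outside it.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theoreal}
Let $Y$ be totally real. If $Y$ has minimal degree, then $\py(Y)\le\dim Y+1$ {\rm\cite{BPSV}}. If $Y$ is a del Pezzo variety, then $\py(Y)\le\dim Y+2$ {\rm\cite{BSSV,CPSV}}.
\end{theorem}

Clearly $X\subseteq Y$ implies $\py(X)\le\py(Y)$. Note also that a real variety of minimal degree containing a totally real $X$ is itself totally real, since its singular locus is linear and thus cannot contain $X$.

\subsection{Inner projections}
Fix a countable field $k\subseteq\oC$ over which $X$ is defined, with $k\subseteq\oR$ if $X$ is real. A tuple in $X^s$ is {\em generic} if it lies on no proper closed subset defined over the algebraic closure of $k$. Each of its points is then generic over the field generated by $k$ and the other points. Any two generic tuples are conjugate under an automorphism of $\oC$ over $k$. Hence the numbers attached to them below depend neither on the tuple nor on $k$, and we may enlarge $k$ when needed. We treat tuples as sets and write $D+q$ for $D\cup\{q\}$ and $D-q$ for $D\setminus\{q\}$.

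For a generic $D$, let $\pi_D$ be the projection from the span of $D$, and let $X_D$ be the closure of $\pi_D(X)$; it is nondegenerate. The next lemma is a variant of the classical trisecant lemma. Hats denote affine cones.

\begin{lemma}\label{lembir}
Let $Y\supseteq X$ be a variety of codimension at least $2$ in $\oP^N$. For a general $q\in X$, the projection $\pi_q$ maps $Y$ birationally onto a variety of degree $\deg Y-\operatorname{mult}_qY$.
\end{lemma}

\begin{proof}
As $X$ is nondegenerate, $q\notin T_yY$ for general $(q,y)\in X\times Y$, so $\pi_q$ is generically finite on $Y$. Suppose that it is not birational. Then the line $qy$ contains a smooth point $y'\ne q,y$ of $Y$. Hence the set of triples $(q,y,y')\in\hat X\times\hat Y\times\hat Y$, with $q=y+y'$ and with $y,y'$ smooth and linearly independent, has a component dominating $X\times Y$. At a general point of this component the differential of the map to $X\times Y$ is onto, and tangent vectors satisfy $\dot q=\dot y+\dot y'$.

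Set $L:=\oC q+\hat T_{y'}Y$ and note that $y\in L$. Taking $\dot q\in\oC q$ gives $\hat T_yY\subseteq L$, and thus $L=\oC q+\hat T_yY$. Taking $\dot y\in\oC y$ gives $\hat T_qX\subseteq L$. Therefore the projection of $X$ from $T_yY$ has zero differential at a general point, so it is constant. Then $X$ lies in a linear space of dimension $\dim Y+1<N$, a contradiction. The degree formula is the usual one for a birational projection from a point.
\end{proof}

Applying the lemma repeatedly with $Y=X$, we find that for $1\le c\le e$ and generic $D$,
\begin{equation}\label{degXD}
|D|=e-c\quad\Longrightarrow\quad X_D\subseteq\oP^{n+c},\quad \codim X_D=c,\quad \deg X_D=d-e+c.
\end{equation}
For such $D$ we set
$$h_c:=\dim I(X_D)_2,\qquad m_c:=\text{least degree of a hypersurface containing }X_D .$$
Thus $m_c\ge2$ and $m_1=d-e+1$.

\subsection{Quadratic persistence}
For a subspace $\QQ\subseteq I(X)_2$ and $D\subseteq X$, let $\QQ_D$ consist of the quadrics in $\QQ$ that are singular at all points of $D$. For $\QQ=I(X)_2$ this space is $I(X_D)_2$, and $\qp(X)$ is the least size of a generic $D$ for which it is zero. The next two lemmas are essentially contained in \cite{BSSV} (see also \cite{BIJV}). We include the proofs, since we need the first one for arbitrary subspaces.

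\begin{lemma}\label{lemcount}
Let $\QQ\subseteq I(X)_2$ be defined over $k$, let $D_i=\{p_1,\ldots,p_i\}$ be generic for all $i$, and set $a_i:=\dim\QQ_{D_i}-\dim\QQ_{D_{i+1}}$. If $\QQ_{D_i}\ne0$, then $a_i>a_{i+1}$. If $\QQ\subseteq I(Y)_2$ for a variety $Y\supseteq X$, then $a_0\le\codim Y$.
\end{lemma}

\begin{proof}
For a further generic point $p$, $a_i$ is the dimension of the space of linear forms $A_i:=\{Q(p,\cdot)\mid Q\in\QQ_{D_i}\}$. If $\QQ_{D_i}\neq0$, then $A_i\ne0$ because $X$ is nondegenerate. For the same reason some form in $A_i$ is nonzero at $p_{i+1}$, whereas all forms in $A_{i+1}\subseteq A_i$ vanish there. The last claim holds since the Jacobian matrix of equations of $Y$ has rank at most $\codim Y$ at every point of $Y$.
\end{proof}

In particular $\qp(X)\le e$ and, with $h_0:=0$, we have $h_c-h_{c-1}\le c$. Moreover $\qp(X)\ge e-j$ is equivalent to $h_{j+1}\ge1$, for $0\le j<e$. Taking $\QQ=I(Y)_2$ for $Y\supseteq X$ and using Theorem \ref{theogeom} (ii), we obtain
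\begin{equation}\label{qpY}
\qp(X)\ge
\begin{cases}
\codim Y&\text{if $Y$ has minimal degree,}\\
\codim Y-1&\text{if $Y$ is a del Pezzo variety.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemlower}
If $X$ is totally real, then $\py(X)\ge N+1-\qp(X)$.
\end{lemma}

\begin{proof}
By density there is a set $D$ of at most $\qp(X)$ real points of $X$ such that no nonzero quadric in $I(X)_2$ is singular at all of them. Let $\ell_1,\ldots,\ell_r$ be a basis of the real linear forms vanishing on $D$, so $r\ge N+1-\qp(X)$. If $\sum\ell_i^2=\sum g_i^2$ on $X$ with real linear forms $g_i$, then each $g_i$ vanishes on $D$. The difference of the two sides is singular along $D$ and hence is zero. So there are at least $r$ forms $g_i$.
\end{proof}

\section{Basic principles for lifting the equations of inner projections}\label{secprinciples}

We present here the criterion on which all our results are based. It is stated in Section \ref{seccrit} and proved in Section \ref{secproof}. In Section \ref{secgap} we give a numerical condition under which it applies.

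\subsection{A lifting criterion based on three hypersurfaces}\label{seccrit}

\begin{theorem}\label{theolift}
Let $0\le s\le e-1$ and $m:=m_{e-s}$. Assume the following.
\begin{itemize}
\item[(a)] For generic $D$ with $|D|=s$, $X_D$ lies on a unique hypersurface of degree $m$. Let $H_D\subseteq\oP^N$ denote the cone over it.
\item[(b)] Either $s=0$ or, for generic $E+q+q'+q''$ with $|E|=s-1$, there is a variety $C$ of codimension $2$ with
$X\subseteq C\subseteq H_{E+q}\cap H_{E+q'}\cap H_{E+q''}$.
\end{itemize}
Then there is a variety $Y\supseteq X$ with
$$\codim Y=s+1,\qquad \deg Y=m+s,$$
which is contained in $H_D$ for every generic $D$. If $X$ is totally real, then so is $Y$.
\end{theorem}

The construction is reminiscent of the classical description of a rational normal curve as an intersection of quadric cones. Here, however, the degree $m$ and the dimension of $Y$ are arbitrary.

\subsection{Proof of Theorem \ref{theolift}}\label{secproof}
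We begin with a transversality statement which uses only (a).

\begin{lemma}\label{lemtrans}
Assume {\rm(a)}. Let $P=\{p_0,\ldots,p_s\}$ be generic and let $\emptyset\ne J\subseteq P$. Then $\bigcap_{p_i\in J}H_{P-p_i}$ has a unique irreducible component $C_J(P)$ containing $X$. It has codimension $|J|$, it is smooth at a general point of $X$, and it is a cone whose vertex contains $P\setminus J$.
\end{lemma}

\begin{proof}
Let $F_i$ be an equation of $H_{P-p_i}$; by uniqueness it can be chosen over $k(P-p_i)$. It is a polynomial in the linear forms vanishing on $P-p_i$, and so are its partial derivatives. By the minimality of $m$, $F_i$ is irreducible and its partial derivatives do not all vanish on $X$.

Let $p\in X$ be generic over $k(P)$. The linear form $dF_i(p)$ is nonzero and vanishes at $p_l$ for $l\ne i$. It does not vanish at $p_i$, because $p_i$ is generic over $k(P-p_i+p)$ and $X$ is nondegenerate. Hence $dF_0(p),\ldots,dF_s(p)$ are linearly independent, and the intersection is smooth of codimension $|J|$ at $p$. As $p$ is generic, a component contains $p$ if and only if it contains $X$. Finally, the intersection is a cone whose vertex contains $P\setminus J$, and so is each of its components.
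\end{proof}

Set $Y(P):=C_P(P)$, a variety of codimension $s+1$.

\medskip
{\em The variety $Y(P)$ does not depend on $P$.}
Let $P+q$ be generic and $P':=P-p_0+q$. We check that $Y(P)$ lies on the $s+1$ hypersurfaces used to define $Y(P')$. One of them is $H_{P'-q}=H_{P-p_0}$. For $1\le i\le s$, set $E:=P-p_0-p_i$. By Lemma \ref{lemtrans}, $C_{\{p_0,p_i\}}(P)$ is the only variety of codimension $2$ between $X$ and $H_{E+p_0}\cap H_{E+p_i}$. Hence (b) gives
$$Y(P)\subseteq C_{\{p_0,p_i\}}(P)\subseteq H_{E+q}=H_{P'-p_i}.$$
Thus $Y(P)\subseteq Y(P')$, with equality by dimension. Any two generic tuples can be connected by such exchanges, through a third tuple that is generic over both. So $Y:=Y(P)$ is independent of $P$. In particular $Y\subseteq H_D$ for every generic $D$.

If $X$ is real, conjugation maps $Y(P)$ to $Y(\overline P)$, so $Y$ is real. If $X$ is totally real, then $Y$ has a smooth real point by Lemma \ref{lemtrans}, so $Y$ is totally real.

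\medskip
{\em The degree of $Y$.}
We may now choose $P$ generic over a field of definition of both $X$ and $Y$. For $0\le i\le s$ set $D_i:=\{p_1,\ldots,p_i\}$, and let $Y_i$ be the closure of $\pi_{D_i}(Y)$. We show by induction that
$$\dim Y_i=\dim Y,\qquad\deg Y_i=\deg Y-i.$$
Assume this holds for $i$. The cone over $Y_i$ in $\oP^N$ has codimension $s+1-i$. It is contained in $C_{P\setminus D_i}(P)$, because the latter is a cone containing $Y$ with $D_i$ in its vertex. Hence the two are equal, and Lemma \ref{lemtrans} shows that $X_{D_i}\not\subseteq\Sing Y_i$. Suppose $i<s$. The image of $p_{i+1}$ is a generic point of $X_{D_i}$ over a field of definition of $Y_i$, so it is a smooth point of $Y_i$. As $\codim Y_i\ge2$, Lemma \ref{lembir} gives the claim for $i+1$.

For $i=s$, the cone over $Y_s$ is $C_{\{p_0\}}(P)=H_{D_s}$, which has degree $m$. Hence $\deg Y=m+s$. This concludes the proof of Theorem \ref{theolift}.

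\subsection{A numerical condition implying the criterion}\label{secgap}

\begin{proposition}\label{propgap}
Let $2\le c\le e$. If $m_{c-1}>m_c^3$, then conditions {\rm(a)} and {\rm(b)} hold for $s=e-c$.
\end{proposition}

\begin{proof}
Set $m:=m_c$. We use B\'ezout's inequality and two standard facts: a linear projection does not increase the degree of a variety, and a proper subvariety of degree $\Delta$ lies on a hypersurface of degree at most $\Delta$.

Suppose that (a) fails. Then $X_D\subseteq\oP^{n+c}$ lies on two distinct irreducible hypersurfaces of degree $m$, and thus on a variety of dimension $n+c-2$ and degree at most $m^2$. Projecting it to $\oP^{n+c-1}$ from one more generic point gives $m_{c-1}\le m^2$.

Suppose that (a) holds and (b) fails. The component of $H_{E+q}\cap H_{E+q'}$ containing $X$ has codimension $2$, and it is not contained in $H_{E+q''}$. Hence $X_E\subseteq\oP^{n+c+1}$ lies on a variety of dimension $n+c-2$ and degree at most $m^3$. Projecting it from two more generic points gives $m_{c-1}\le m^3$.
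\end{proof}

\begin{corollary}\label{corsmall}
Let $j:=e-\qp(X)$. There are an integer $0\le t\le j$ and a variety $Y\supseteq X$ with
$$\dim Y=n+t,\qquad \deg Y-\codim Y<2^{3^{j-t}}.$$
If $X$ is totally real, then $Y$ can be chosen totally real.
\end{corollary}

\begin{proof}
If $j=e$, take $Y=\oP^N$. Otherwise $m_{j+1}=2$. If $m_{c-1}\le m_c^3$ for all $2\le c\le j+1$, then $d-e+1=m_1\le2^{3^j}$ and we take $Y=X$. If not, let $c\le j+1$ be largest with $m_{c-1}>m_c^3$, and set $t:=c-1$. Then $m_c\le2^{3^{j-t}}$. Proposition \ref{propgap} and Theorem \ref{theolift} give $Y$ of dimension $n+t$ with $\deg Y-\codim Y=m_c-1$.
\end{proof}

\section{Links with varieties of minimal degree}\label{seclinks}

\subsection{Relating the two bounds on the Pythagoras number}
We now show that the lower bound in (\ref{known}) controls the upper bound.

\begin{theorem}\label{theobounded}
Let $j:=e-\qp(X)$. Then $X$ lies on a variety $Z$ of minimal degree with $\dim Z<(n+4)2^{3^j}$. If $X$ is totally real, then $Z$ can be chosen totally real, and
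$$n+1+j\le\py(X)\le(n+4)\,2^{3^j}.$$
In particular, a family of totally real nondegenerate varieties has bounded Pythagoras number if and only if its members lie on varieties of minimal degree of bounded dimension.
\end{theorem}

The proof is postponed to Section \ref{secproofbounded}. We first note a consequence over $\oC$. Let $\ell(X)$ be the length of the linear strand of the minimal free resolution of $X$, i.e., the largest $p$ with $K_{p,1}(X)\ne0$, or $0$ if there is none. Green's $K_{p,1}$ theorem \cite{Gr} describes the varieties with $\ell(X)\ge e-1$. It is shown in \cite{BSSV} that $\ell(X)\le\qp(X)$ for every nondegenerate irreducible $X$. We thus obtain a qualitative version of Green's theorem at every distance from the end of the strand.

\begin{corollary}
If $\ell(X)\ge e-j$, then $X$ lies on a variety of minimal degree of dimension less than $(n+4)2^{3^j}$.
\end{corollary}

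\subsection{Proof of Theorem \ref{theobounded}}\label{secproofbounded}
It remains to pass from the variety $Y$ of Corollary \ref{corsmall} to a variety of minimal degree. The first lemma is of a classical type. For surfaces it goes back to Hartshorne \cite{Ha}, and we give the usual argument by adjunction.

\begin{lemma}\label{lemruled}
Let $Y$ be a nondegenerate variety of dimension $\delta\ge1$, codimension $c$ and degree $c+\Delta$, where $c\ge3\Delta+2$. Then there is a dominant rational map $\varphi$ from $Y$ to a smooth projective curve $B$ of genus $g\le\Delta-1$, whose general fibre is a linear space of dimension $\delta-1$. If $Y$ is real, then $B$ and $\varphi$ are defined over $\oR$.
\end{lemma}

\begin{proof}
A general curve section $\Gamma$ of $Y$ spans $\oP^{c+1}$ and has degree less than $2(c+1)$. By Clifford's theorem and Riemann--Roch, its geometric genus satisfies $g\le\Delta-1$. This settles the case $\delta=1$, and it shows that $\deg Y\ge4g+6$.

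Let $\delta\ge2$, and let $S$ be a general surface section of $Y$. Choose a resolution $\tilde S\to S$ that contracts no $(-1)$-curve. Let $H$ be the pullback of the hyperplane class and $K$ the canonical class. As $K\cdot H=2g-2-\deg Y<0$, the surface $\tilde S$ has Kodaira dimension $-\infty$, so $K^2\le9$. Hence
$$(K+H)^2=K^2+4g-4-\deg Y<0,$$
and $K+H$ is not nef. Since $H$ is nef, the cone theorem (see \cite[Chapter 1]{KM}) gives a $K$-negative extremal ray on which $K+H$ is negative. Such a ray is spanned by a $(-1)$-curve, by a line in $\tilde S=\oP^2$, or by a fibre $F$ of a $\oP^1$-bundle structure on $\tilde S$. In the first case the curve would be contracted, and in the second we would have $\deg Y\le4$. So the third case holds, with $H\cdot F=1$, and $S$ is covered by lines. A second covering family of lines, of class $F'$, would give $2H^2\le(F+F')^2H^2\le4$ by the Hodge index theorem. Thus exactly one line of $S$ passes through a general point of $S$.

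Let $y\in Y$ be general. The lines of $Y$ through $y$ form a closed subset of the projective space of all lines through $y$. By what we just proved, this subset meets a general linear space of codimension $\delta-2$ in exactly one point. So it has dimension $\delta-2$, and its part of top dimension is a single linear space. Hence $Y$ contains a unique linear space $\Pi_y$ of dimension $\delta-1$ through $y$.

The map $\varphi:y\mapsto\Pi_y$ is a rational map to a Grassmannian, which is defined over $\oR$ if $Y$ is real. By uniqueness its general fibre is $\Pi_y$, so its image is a curve; let $B$ be the smooth model. The restriction of $\varphi$ to $\Gamma$ is generically injective, since two points of $\Gamma$ on the same $\Pi_y$ would span a line contained in $\Gamma$. Hence $B$ has genus $g$.
\end{proof}

\begin{lemma}\label{lemscroll}
A nondegenerate variety $Y\subseteq\oP^N$ of dimension $\delta\ge1$ and degree $\codim Y+\Delta$ lies on a variety $Z$ of minimal degree with $\dim Z\le(\delta+4)\Delta$. If $Y$ is totally real, then $Z$ can be chosen real.
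\end{lemma}

\begin{proof}
If $N\le(\delta+4)\Delta$, take $Z=\oP^N$. Otherwise $\codim Y\ge4\Delta+1\ge3\Delta+2$, and Lemma \ref{lemruled} applies. By Riemann--Roch, $B$ carries a nonconstant function $f$ of degree at most $g+1\le\Delta$. If $Y$ is totally real, then $B$ has a real point and we can take $f$ real. View $f$ as a function on $Y$, and choose a resolution $\tilde Y\to Y$ on which it defines a morphism to $\oP^1$. After a real M\"obius transformation we may assume that $\infty$ is a general value. Then the polar divisor of $f$ on $\tilde Y$ is reduced, and its image in $Y$ is a union of at most $\Delta$ linear spaces of dimension $\delta-1$.

Let $V$ be the space of linear forms, viewed inside $\tilde V:=H^0(\tilde Y,\mathcal O(1))$. The system $\tilde V$ maps $\tilde Y$ birationally onto a nondegenerate variety of degree $\deg Y$. Hence $\dim\tilde V\le\deg Y+\delta$, and $V$ has codimension at most $\Delta-1$ in $\tilde V$. The forms $\ell\in V$ vanishing on the above linear spaces make up a subspace of codimension at most $\delta\Delta$, and they satisfy $f\ell\in\tilde V$. Therefore
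$$U:=\{\ell\in V\mid f\ell\in V\}$$
has codimension at most $(\delta+1)\Delta-1$ in $V$. In particular $u:=\dim U\ge2$.

Let $\ell_1,\ldots,\ell_u$ be a basis of $U$, chosen real if $f$ is real. The matrix of linear forms
$$\begin{pmatrix}\ell_1&\cdots&\ell_u\\ f\ell_1&\cdots&f\ell_u\end{pmatrix}$$
has rank at most one on $Y$. It is $1$-generic, because $(\alpha+\beta f)\ell\ne0$ whenever $(\alpha,\beta)\ne0$ and $\ell\ne0$. By Theorem \ref{theogeom} (i), its minors define a variety $Z\supseteq Y$ of minimal degree, and $\dim Z=N+1-u\le(\delta+1)\Delta-1$.
\end{proof}

We now prove Theorem \ref{theobounded}. Applying Lemma \ref{lemscroll} to the variety $Y$ of Corollary \ref{corsmall} gives $Z\supseteq X$ with
$$\dim Z<(n+t+4)\,2^{3^{j-t}}\le(n+4)\,2^{\,t+3^{j-t}}\le(n+4)\,2^{3^j}.$$
If $X$ is totally real, then $Z$ is real and hence totally real. The bounds on $\py(X)$ follow from Lemma \ref{lemlower} and Theorem \ref{theoreal}.

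For the last claim, a bound on $\py(X)$ bounds $n$ and $j$, and thus $\dim Z$. Conversely, if $X$ lies on a variety of minimal degree of dimension $w$, real or not, then $n+j\le w$ by (\ref{qpY}), so $\py(X)$ is bounded in terms of $w$.

\section{The two smallest nonminimal Pythagoras numbers}\label{secexact}

For small $j$, condition (b) can be verified directly. This leads to exact statements.

\begin{theorem}\label{theoexact}
Let $X$ be totally real.
\begin{itemize}
\item[(i)] The following assertions are equivalent:
\begin{itemize}
\item[$\bullet$] $\py(X)\le n+2$;
\item[$\bullet$] $\qp(X)\ge e-1$;
\item[$\bullet$] $X$ lies on a variety of minimal degree of dimension at most $n+1$, or $X$ is a del Pezzo variety.
\end{itemize}
\item[(ii)] If $d\ge e+21$, the following assertions are equivalent:
\begin{itemize}
\item[$\bullet$] $\py(X)\le n+3$;
\item[$\bullet$] $\qp(X)\ge e-2$;
\item[$\bullet$] $X$ lies on a variety of minimal degree of dimension at most $n+2$, or on a del Pezzo variety of dimension at most $n+1$.
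\end{itemize}
\end{itemize}
In both parts, the last two assertions are equivalent for complex varieties as well.
\end{theorem}

In each part, the first assertion implies the second by Lemma \ref{lemlower}, and the third implies the second by (\ref{qpY}). It thus suffices to derive the third assertion from the second, with a containing variety that is totally real whenever $X$ is. Theorem \ref{theoreal} then gives the first assertion.

\subsection{Two lemmas on cubic varieties}

\begin{lemma}\label{lemcubic}
Let $2\le c<e$ and $h_c=1$. Assume that, for generic $E$ with $|E|=e-c-1$, $X_E$ lies on a variety $Z$ of codimension $2$ and degree $3$. Then conditions {\rm(a)} and {\rm(b)} hold for $s=e-c$ and $m=2$.
\end{lemma}

\begin{proof}
Condition (a) is the assumption $h_c=1$. The space $I(Z)_2$ has dimension $3$, and its Jacobian matrix has rank at most $2$ at every point of $Z$. So, for every generic $q$, some quadric containing $Z$ is singular at $\pi_E(q)$. As $h_c=1$, this quadric defines $H_{E+q}$. Hence the cone over $Z$ lies on all the $H_{E+q}$.
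\end{proof}

For $d\ge6$ the next lemma is covered by \cite{HJP}; we give a direct proof.

\begin{lemma}\label{lembase}
If $e=3$ and $h_2=1$, then $X$ lies on a variety of codimension $2$ and degree $3$.
\end{lemma}

\begin{proof}
We have $h_3\le h_2+3=4$. By Theorem \ref{theogeom} (ii), $X$ is neither of minimal degree nor a del Pezzo variety. In particular $d\ge5$.

Let $d=5$. By Theorem \ref{theogeom} (i) and (iii), $X$ is the projection from a point $o$ of the rank one locus of a $1$-generic $2\times5$ matrix, which has rank $2$ at $o$. After column operations, three columns vanish at $o$. They form a $1$-generic $2\times3$ matrix on $\oP^N$, whose minors define the desired variety.

Let $d\ge6$, and let $p_1,\ldots,p_4$ be generic. For $i\le3$, let $Q_i\in I(X)_2$ be the quadric singular at $p_i$. These three quadrics are irreducible. They are linearly independent, since $Q_3(p_1,p_2)\ne0=Q_1(p_1,p_2)=Q_2(p_1,p_2)$, and symmetrically. By the general position theorem, a general $3$-space meets $X$ in $d$ points in linearly general position. In particular it is spanned by four points of $X$, so the span $\Lambda$ of $p_1,\ldots,p_4$ is a general $3$-space.

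Choose two more points $p_5,p_6\in X\cap\Lambda$, and let $R\subseteq\Lambda$ be the twisted cubic through $p_1,\ldots,p_6$. Five points of a plane, no three collinear, lie on a unique conic. Hence any quadric of $\Lambda$ through the six points which is singular at $p_i$ contains $R$. So $R$ lies in a component $Z$ of $\{Q_1=Q_2=Q_3=0\}$. As $p_4\in Z$ is generic over $k(p_1,p_2,p_3)$, we have $X\subseteq Z$, and the inclusion is strict since $R\not\subseteq X$. Thus $Z$ has codimension $2$ and degree $3$ or $4$. In degree $4$ it would be the complete intersection of $Q_1$ and $Q_2$, which does not lie on $Q_3$.
\end{proof}

\subsection{Proof of Theorem \ref{theoexact} (i)}
Assume $\qp(X)\ge e-1$. If $e=1$, take $\oP^N$ as containing variety. If $e=2$, take a quadric containing $X$, chosen real if $X$ is real. Let $e\ge3$. If $h_1\ne0$, then $d-e+1=2$ and $X$ itself has minimal degree. Otherwise $h_2\in\{1,2\}$.

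If $h_2=2$, Lemma \ref{lemcount} gives $h_c-h_{c-1}=c$ for all $2\le c\le e$. Then $h_e=\binom{e+1}2-1$, and $X$ is a del Pezzo variety.

If $h_2=1$, Lemma \ref{lembase} applies to $X_E$ for generic $E$ of size $e-3$. By Lemma \ref{lemcubic}, Theorem \ref{theolift} then applies with $s=e-2$ and $m=2$. It gives $Y\supseteq X$ of codimension $e-1$ and degree $e$, which is totally real if $X$ is.

\subsection{Proof of Theorem \ref{theoexact} (ii)}
By part (i) we may assume $\qp(X)=e-2$. If $e=2$, take $\oP^N$, and if $e=3$, take a quadric as above. Let $e\ge4$, so that $h_2=0$ and $h_3\ge1$.

\medskip
{\em The case $h_3\ge2$.}
Let $E$ be generic of size $e-3$, and choose two independent quadrics in $I(X_E)_2$ defined over $k(E)$. They are irreducible, so a component $Z\supseteq X_E$ of their intersection has codimension $2$ and degree at most $4$. For generic $q$, Lemma \ref{lembir} shows that the projection of $Z$ from $\pi_E(q)$ is a hypersurface of degree at most $3$ containing $X_{E+q}$. As $h_2=0$, we get $m_2=3$. This cubic is unique, since $X_{E+q}$ has codimension $2$ and degree $d-e+2>9$. Thus (a) holds for $s=e-2$. So does (b), because the cone over $Z$ lies on every $H_{E+q}$.

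Theorem \ref{theolift} gives $Y\supseteq X$ of codimension $e-1$ and degree $e+1$, which is totally real if $X$ is. Since $Y\subseteq H_{E+q}\cap H_{E+q'}$, Lemma \ref{lemtrans} shows that $Y$ lies in the cone over $Z$. This holds for every generic $E$. Hence $\QQ:=I(Y)_2$ satisfies $\dim\QQ_E\ge2$ and $\QQ_{E+q}=0$. By Lemma \ref{lemcount},
$$\dim I(Y)_2\ge2+3+\cdots+(e-1)=\binom e2-1.$$
As $Y$ does not have minimal degree, Theorem \ref{theogeom} (ii) shows that it is a del Pezzo variety.

\medskip
{\em The case $h_3=1$.}
Condition (a) holds for $s=e-3$ and $m=2$. Suppose that (b) fails, and let $E$ be generic of size $e-4$. As in the proof of Proposition \ref{propgap}, $X_E$ lies on a variety $W$ of codimension $3$ and degree at most $8$. By (\ref{degXD}), $X_E$ has codimension one in $W$ and degree $d-e+4>24$. So every form of degree at most $3$ vanishing on $X_E$ vanishes on $W$. In particular $I(W)_2=I(X_E)_2$.

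Let $\rho\le3$ be the rank of the Jacobian matrix of this space at a general point of $W$. Its $\rho\times\rho$ minors have degree at most $3$, so the rank at a general point of $X_E$ is $\rho$ as well. Therefore the quadrics containing the projection of $W$ from a generic point of $W$ form a space of dimension $h_4-\rho=h_3=1$. By Lemma \ref{lembase}, $W$ lies on a variety of codimension $2$ and degree $3$. Lemma \ref{lemcubic} now shows that (b) holds, a contradiction.

Hence Theorem \ref{theolift} applies. It gives $Y\supseteq X$ of codimension $e-2$ and degree $e-1$, which is totally real if $X$ is. This concludes the proof of Theorem \ref{theoexact}.

\section{Examples}\label{secexamples}

\begin{example}
Let $X\subseteq\oP^4$ be a general real projection of the Veronese surface. It lies on no quadric, so $\py(X)=5=n+3$, although $d=e+2$. Thus the Cohen--Macaulay property cannot be dropped from the del Pezzo alternative in Theorem \ref{theoexact} (i).
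\end{example}

\begin{example}
For $a\ge2$, let $X\subseteq\oP^{2a+1}$ be the monomial curve with exponents $0,\ldots,a$ and $a+3,\ldots,2a+3$. Then $e=2a$ and $d=e+3$. The curve is smooth and not linearly normal, so it is not arithmetically Cohen--Macaulay, and its degree is below the range $d\ge2e+3$. The two blocks of exponents place it on a rational normal surface scroll, so $\py(X)=3$. By Theorem \ref{theoexact} (i), every totally real curve of this degree and codimension with Pythagoras number $3$ lies on a surface of minimal degree.
\end{example}

\begin{example}\label{exgonality}
Let $X$ be a general complex curve of genus $g$, embedded by a complete linear series of large degree. Then $\dim I(X)_2=\binom{e+1}2-g$, so Lemma \ref{lemcount} gives $\binom{j+1}2\le g$ for $j=e-\qp(X)$. The gonality of $X$ is $\gamma=\lfloor(g+3)/2\rfloor$, and any $\gamma$ points of $X$ are linearly independent. Suppose that $X$ lies on a variety of minimal degree of dimension $w<\gamma$. This variety is given by a $1$-generic $2\times(N-w+1)$ matrix. The ratio of the rows is a nonconstant function on $X$, and $N-w+1$ independent linear forms vanish on its general fibre. That fibre has at least $\gamma$ points, a contradiction. Hence any nondecreasing bound for $\dim Z$ in Theorem \ref{theobounded} must grow at least quadratically in $j$, already for curves.
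\end{example}

\section{Conclusion}
Quadratic persistence is an invariant of the complex variety and can be computed by linear algebra at random points. We have shown that, together with the dimension and the codimension, it bounds the Pythagoras number of an irreducible variety from both sides. It determines this number exactly when $e-\qp(X)\le1$, and when $e-\qp(X)=2$ and $d\ge e+21$. Two quantitative questions remain. We have not classified the varieties with $\py(X)=n+3$ and $d\le e+20$. Moreover, the doubly exponential bound in Theorem \ref{theobounded} comes from iterating B\'ezout's inequality, whereas Example \ref{exgonality} only forces quadratic growth. We do not know whether a polynomial bound holds.

\end{document}
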